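\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Minimal regularity from Macaulay's theorem]
{Minimal Castelnuovo-Mumford regularity from Macaulay's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

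\begin{abstract}
Cioffi, Lella, Marinari and Roggero determined the least Castelnuovo-Mumford
regularity of a projective scheme when its Hilbert polynomial and the regularity
of its Hilbert function are prescribed. We give a short proof of their two main
theorems, over any infinite field, from Macaulay's theorem and textbook
properties of regularity. It consists of the remark that Hilbert functions of
schemes are closed under pointwise minima, and of one induction on lex-segments.
The same argument gives a formula for the minimal regularity of a scheme with a
given Hilbert function.
\end{abstract}

\keywords{Castelnuovo-Mumford regularity, Hilbert polynomial, minimal function,
lex-segment}
\maketitle

\section*{Introduction}

Throughout, a \emph{scheme} is a non-empty closed subscheme of a projective
space, of unspecified dimension, over an infinite field $K$. Gotzmann \cite{Go}
found the largest Castelnuovo-Mumford regularity of a scheme with Hilbert
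polynomial $p$. Ballico asked for the smallest one, $m_p$, which governs the
non-emptiness of the loci of bounded regularity in Hilbert schemes \cite{BBR}.

The answer was given by Cioffi, Lella, Marinari and Roggero \cite{CLMR}. It
involves the \emph{regularity of a Hilbert function}, that is, the least
$\varrho\geq0$ from which the function agrees with its polynomial. Let
$S(p,\varrho)$ be the set of schemes whose Hilbert function has polynomial $p$
and regularity $\varrho$, and let $m_p^\varrho$ be the least
Castelnuovo-Mumford regularity in this set. Their main results are the following.

\begin{thmA}
If $S(p,\varrho)\neq\emptyset$, there is $X\in S(p,\varrho)$ such that
$H_X(t)\leq H_Y(t)$ and $\reg(X)\leq\reg(Y)$ for all $Y\in S(p,\varrho)$ and
all $t$.
\end{thmA}

\begin{thmB}
Assume that $S(p,\varrho)$ and $S(p,\varrho')$ are non-empty.
\begin{enumerate}[(i)]
\item If $\varrho<\varrho'$, then $m_p^\varrho\leq m_p^{\varrho'}$. In
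particular, $m_p=m_p^\varrho$ for the least possible~$\varrho$.
\item If $\varrho<m_p-1$, then $m_p^\varrho=m_p$.
\item If $\varrho\geq m_p-1$, then $m_p^\varrho\in\{\varrho+1,\varrho+2\}$.
\end{enumerate}
\end{thmB}

The proof in \cite{CLMR} is in characteristic zero. It writes down two
candidates for the minimal Hilbert function, extending work of Roberts \cite{R},
and checks their first differences by computing with binomial expansions. It
then passes to generic initial ideals and to Mall's growth-height-lexicographic
Borel sets \cite{Mall}, on which it builds two constructions, the \emph{ideal
graft} and the \emph{expanded lifting}. Caviglia and Sbarra \cite{CS} and Cioffi
\cite{Ci} removed the restriction on the characteristic by means of zero-generic
initial ideals, keeping the rest of the argument.

We deduce both theorems from one formula. Let $u$ be the Hilbert function of a
scheme in $S(p,\varrho)$, let $m_u$ be the least regularity of a scheme with
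Hilbert function $u$, and put
\begin{equation}\label{eq:lambda}
\lambda_u:=\begin{cases}
\varrho+1, &\text{if } u(\varrho-1)\leq p(\varrho-1),\\
\varrho+2, &\text{otherwise,}
\end{cases}
\end{equation}
where $u(-1)=0$. Write $\Delta p(z):=p(z)-p(z-1)$, and set $m_0:=1$ for the
zero polynomial.

\begin{thmC}
$m_u=\max\{m_p,\lambda_u\}=\max\{m_{\Delta p},\lambda_u\}$.
\end{thmC}

Theorem B is immediate from this, and so is Theorem A once a minimal Hilbert
function is known to exist. For its existence no candidate has to be written
down: a pointwise minimum of Hilbert functions of schemes is again one, for the
same reason that a minimum of concave functions is concave. For Theorem C we
show, by induction on the degree of the Hilbert polynomial, that an $m$-regular
ideal can be exchanged for one that agrees below degree $m$ with any small enough
lex-segment ideal (Proposition \ref{prop:graft}). The proofs of the three
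theorems use no generic initial ideals, no Borel sets, no expanded lifting and no
computation with binomial expansions, and the characteristic plays no role.

Several ingredients have earlier sources. Joining the low degrees of one ideal to
the high degrees of another along nested lex-segments is the idea of the ideal
graft \cite[Theorem 5.2]{CLMR}, and the bound $m_u\geq\lambda_u$ is in
\cite[Lemma 2.4 and Proposition 2.5]{CLMR}. Our ideals are of the same piecewise
lexicographic kind as those of Mall and of Murai \cite{Mu}. In fact, Proposition
\ref{prop:graft} can also be extracted from Murai's characterization of the
Hilbert functions of $m$-regular ideals, whose proof uses generic initial ideals,
the Eliahou-Kervaire formula, algebraic shifting and Alexander duality. None of
these results is assumed here. Our contribution is the reduction of Theorems A
and B to Theorem C, the argument by pointwise minima, and the direct induction.

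Sections 1 and 2 recall the standard facts that we need. Section 3 treats minimal
functions, Section 4 contains the induction, and Section 5 completes the proofs
of the three theorems. The appendix, on which these proofs do not depend, shows
how to compute the minimal regularities.

\section{General setting}

Let $S:=K[x_0,\dots,x_n]$ and $R:=K[x_1,\dots,x_n]$. All ideals are homogeneous.
Hilbert functions are defined on $\ZZ$ and vanish in negative degrees. Such a
function $u$ is therefore determined by its first difference
$\Delta u(t):=u(t)-u(t-1)$. For an ideal $A\subseteq R$ we have
\begin{equation}\label{eq:cone}
(AS)_d=\bigoplus_{j=0}^{d}x_0^{d-j}A_j
\qquad\text{and}\qquad \Delta H_{S/AS}=H_{R/A}.
\end{equation}

Terms of equal degree are ordered lexicographically with $x_0<\dots<x_n$: thus
$x^\alpha<x^\beta$ if $\alpha_k<\beta_k$ for the largest $k$ with
$\alpha_k\neq\beta_k$. A \emph{lex-segment} is a subspace $V\subseteq S_d$
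spanned by the $\dim V$ greatest terms. Any two lex-segments of $S_d$ are nested.
A \emph{lex-segment ideal} is an ideal whose graded components are lex-segments.
The same definitions apply to $R$.

\begin{theorem}[Macaulay \cite{Ma}; see {\cite[\S4.2]{BH}, \cite[\S6.3]{HH}}]
\label{th:macaulay}\leavevmode
\begin{enumerate}[(i)]
\item Every ideal of a polynomial ring has the same Hilbert function as a
lex-segment ideal of that ring.
\item There are non-decreasing maps $a\mapsto a^{\langle t\rangle}$ from $\NN$ to
$\NN$ with the following property. A function $h\colon\NN\to\NN$ is the Hilbert
function of a non-zero graded quotient of some polynomial ring if and only if
$h(0)=1$ and $h(t+1)\leq h(t)^{\langle t\rangle}$ for all $t\geq1$.
\end{enumerate}
\end{theorem}

A function as in (ii) is called an \emph{O-sequence}. We shall not need the
formula for $a^{\langle t\rangle}$.

\section{Regularity and Hilbert functions}

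Let $\mm:=(x_0,\dots,x_n)$. The letter $m$ always denotes a positive integer.

\begin{definition}
An ideal $I\subseteq S$ is \emph{$m$-regular} if $H^i_\mm(S/I)_t=0$ whenever
$i+t\geq m$. A scheme $X$ with saturated ideal $I$ is $m$-regular if $I$ is, and
$\reg(X)$ is the least such $m$. Its Hilbert function is $H_X:=H_{S/I}$.
\end{definition}

For a non-zero proper ideal this is the usual notion, which can equally be
defined by syzygies \cite[\S4.3]{BH}. Linear spaces, which are left aside in
\cite{CLMR}, all have regularity $1$ with our convention. Adjoining a new
variable both to the ring and to the ideal does not change the quotient, hence
neither the Hilbert function nor the regularity. So we may always increase $n$.

The next lemma is standard.

\begin{lemma}\label{lem:standard}\leavevmode
\begin{enumerate}[(i)]
\item If $I$ is $m$-regular, then so are $I^{\sat}$ and every ideal $J$ with
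$J_{\geq m}=I_{\geq m}$.
\item If $X\subseteq\PP^n$ is an $m$-regular scheme, then $\Delta H_X=H_{R/A}$
for a proper $m$-regular ideal $A\subset R$. Conversely, for every proper
$m$-regular ideal $A\subset R$, the ideal $AS$ is saturated and $m$-regular.
\item The Hilbert function $u$ and the Hilbert polynomial $p$ of an $m$-regular
scheme satisfy
\begin{equation}\label{eq:star}
u(t)=p(t)\ \text{ for } t\geq m-1,\qquad u(m-2)\leq p(m-2).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $H^0_\mm(S/I)=I^{\sat}/I$, and for $i>0$ the module $H^i_\mm(S/I)$
depends only on $I^{\sat}$.

(ii) Let $I$ be the saturated ideal of $X$. As $K$ is infinite, we can choose
coordinates in which $x_0$ is not a zero-divisor on $S/I$. Let $A$ be the image
of $I$ in $R=S/(x_0)$. Conversely, given $A$, put $I:=AS$; then $x_0$ is not a
zero-divisor on $S/I$, so $I$ is saturated. In both cases
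$H_{R/A}=\Delta H_{S/I}$, and a minimal free resolution of $S/I$ reduces modulo
$x_0$ to one of $R/A$, so the regularities agree.

(iii) The Grothendieck-Serre formula \cite[Theorem 4.4.3]{BH} states that
\[
u(t)-p(t)=\sum_{i\geq0}(-1)^i\dim H^i_\mm(S/I)_t\qquad(t\in\ZZ).
\]
The term $i=0$ vanishes because $I$ is saturated. Hence no term survives for
$t\geq m-1$, and only the term $i=1$ can survive for $t=m-2$.
\end{proof}

By \eqref{eq:lambda}, the Hilbert function $u$ of a scheme satisfies
\eqref{eq:star} exactly when $m\geq\lambda_u$. Taking differences in
\eqref{eq:star} gives
\begin{equation}\label{eq:deltastar}
\Delta u(t)=\Delta p(t)\ \text{ for } t\geq m,\qquad
\Delta u(m-1)\geq\Delta p(m-1).
\end{equation}

\begin{notation}
$F(p,\varrho)$ is the set of Hilbert functions of the schemes in $S(p,\varrho)$.
Thus $m_p^\varrho=\min\{m_u: u\in F(p,\varrho)\}$ and
$m_p=\min_\varrho m_p^\varrho$.
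\end{notation}

By Lemma \ref{lem:standard}(i), $m\geq m_p$ holds if and only if $p$ is the
Hilbert polynomial of a quotient by some $m$-regular ideal, saturated or not.
The ideal $\mm$ shows that this is also true for $p=0$. Lemma
\ref{lem:standard}(ii) then gives $m_{\Delta p}\leq m_p$.

\section{Minimal functions}

By Lemma \ref{lem:standard}(ii) and Theorem \ref{th:macaulay}(ii), $u$ is the
Hilbert function of a scheme if and only if $\Delta u$ is an O-sequence (see
also \cite{GMR}).

\begin{proposition}\label{prop:min}
If $F(p,\varrho)\neq\emptyset$, then the function
$w(t):=\min\{u(t):u\in F(p,\varrho)\}$ belongs to $F(p,\varrho)$.
\end{proposition}

\begin{proof}
The function $w$ is non-decreasing and $w(0)=1$. Fix $t\geq1$ and choose
$u\in F(p,\varrho)$ with $u(t)=w(t)$. Since $w(t\pm1)\leq u(t\pm1)$,
\[
\Delta w(t+1)\leq\Delta u(t+1)\leq(\Delta u(t))^{\langle t\rangle}
\leq(\Delta w(t))^{\langle t\rangle}.
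\]
So $\Delta w$ is an O-sequence, and $w$ is the Hilbert function of a scheme. It
agrees with $p$ from degree $\varrho$ on. If $\varrho>0$, then $w(\varrho-1)$ is
the value at $\varrho-1$ of a member of $F(p,\varrho)$, so it differs from
$p(\varrho-1)$.
\end{proof}

\section{Lex-segments and lexicographic graft}

Given a lex-segment $V\subseteq S_d$, define a graded subspace
$V^\flat\subseteq R$ by
\[
V^\flat_j:=\{f\in R_j: x_0^{d-j}f\in V\}\ \text{ for } j\leq d,\qquad
V^\flat_j:=R_j\ \text{ for } j>d.
\]
Part (ii) below is a special case of Green's hyperplane restriction theorem
\cite{Gr}; see also Bayer's lemma in \cite[\S1]{Bi}. It follows in a few lines
from Macaulay's theorem.

\begin{lemma}\label{lem:flat}\leavevmode
\begin{enumerate}[(i)]
\item $V^\flat$ is a lex-segment ideal of $R$, and $(V^\flat S)_d=V$.
\item If $A\subseteq R$ is an ideal with $\dim(AS)_d=\dim V$, then
$H_{R/V^\flat}(d)\geq H_{R/A}(d)$.
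\end{enumerate}
\end{lemma}

\begin{proof}
(i) Multiplication by $x_0^{d-j}$ preserves the order, so each $V^\flat_j$ is a
lex-segment. Replacing a factor $x_0$ by another variable makes a term greater,
so $V^\flat$ is an ideal. The equality follows from \eqref{eq:cone}.

(ii) If $n=0$, then $(AS)_d=V$ and so $A_d=V^\flat_d$. Let $n\geq1$. By Theorem
\ref{th:macaulay}(i) and \eqref{eq:cone}, we may assume that $A$ is a
lex-segment ideal. Suppose that some term $\mu\in V^\flat_d$ is not in $A_d$.
Let $x_0^a\nu$, with $\nu\in A_{d-a}$, be any term of $(AS)_d$. Then
$x_1^a\nu\in A_d$, so $x_1^a\nu>\mu$. These are distinct terms of $R_d$, so their
comparison is decided by the exponents of $x_2,\dots,x_n$. Hence $x_0^a\nu>\mu$
too. Since $\mu\in V$, we get $(AS)_d\subsetneq V$, a contradiction. Therefore
$V^\flat_d\subseteq A_d$.
\end{proof}

\begin{proposition}[Lexicographic graft]\label{prop:graft}
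Let $I\subseteq S$ be an $m$-regular ideal and let $p$ be the Hilbert polynomial
of $S/I$. Let $L\subseteq S$ be a lex-segment ideal with
$H_{S/L}(m-1)\geq p(m-1)$. Then there is an $m$-regular ideal $J\subseteq S$
such that
\[
J_t=L_t\ \text{ for } t<m,\qquad H_{S/J}(t)=p(t)\ \text{ for } t\geq m.
\]
\end{proposition}

\begin{proof}
We use induction on $\deg p$, for all polynomial rings at once, with
$\deg0=-1$. If $p=0$, which is always so in the ring with no variables, take
$J:=L+S_{\geq m}$.

Let $p\neq0$ and put $d:=m-1$. The ideal $I^{\sat}$ defines an $m$-regular
scheme. By Lemma \ref{lem:standard}, its Hilbert function $u$ satisfies
\eqref{eq:star}, and $\Delta u=H_{R/A}$ for an $m$-regular ideal $A\subset R$.
Let $V\subseteq S_d$ be the lex-segment of codimension $u(d)=p(d)$. Then
$\dim V=\dim(AS)_d$, so Lemma \ref{lem:flat}(ii) and \eqref{eq:deltastar} give
\[
H_{R/V^\flat}(d)\geq\Delta u(d)\geq\Delta p(d).
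\]
The inductive hypothesis therefore applies to the ideals $A$ and $V^\flat$ of
$R$. It yields an $m$-regular ideal $B\subseteq R$ with
\[
B_t=V^\flat_t\ \text{ for } t\leq d,\qquad
H_{R/B}(t)=\Delta p(t)\ \text{ for } t>d.
\]
The first property gives $(BS)_d=V$, so $H_{S/BS}(d)=p(d)$. The second then gives
$H_{S/BS}(t)=p(t)$ for all $t\geq d$. In particular $B$ is proper, and $BS$ is
$m$-regular by Lemma \ref{lem:standard}(ii).

Finally, $L_d$ is a lex-segment of codimension at least $p(d)$, so
$L_d\subseteq V=(BS)_d$. Hence
\[
J:=L_0\oplus\dots\oplus L_d\oplus(BS)_{\geq m}
\]
is an ideal. It has the required Hilbert function, and it is $m$-regular by
Lemma \ref{lem:standard}(i).
\end{proof}

\section{Minimal Castelnuovo-Mumford regularity}

\begin{proof}[Proof of Theorem C]
Put $m:=\max\{m_{\Delta p},\lambda_u\}$. We have $m_{\Delta p}\leq m_p\leq m_u$,
and $\lambda_u\leq m_u$ by Lemma \ref{lem:standard}(iii). Thus
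\[
m\leq\max\{m_p,\lambda_u\}\leq m_u,
\]
and it suffices to find an $m$-regular scheme with Hilbert function $u$.

For large $n$, the ring $R$ contains a lex-segment ideal $L$ with
$H_{R/L}=\Delta u$. Since $m\geq m_{\Delta p}$, it also contains an $m$-regular
ideal whose quotient has Hilbert polynomial $\Delta p$. Since $m\geq\lambda_u$,
the relations \eqref{eq:deltastar} hold. The inequality in \eqref{eq:deltastar}
allows us to apply Proposition \ref{prop:graft} in $R$. The equalities show that
the resulting $m$-regular ideal $J$ has $H_{R/J}=\Delta u$ in all degrees. By
Lemma \ref{lem:standard}(ii), $JS$ is the ideal of the required scheme.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $w$ as in Proposition \ref{prop:min}, and a scheme $X$ with $H_X=w$ and
$\reg(X)=m_w$. Let $Y\in S(p,\varrho)$ have Hilbert function $u$. Then $w\leq u$
pointwise, so $\lambda_w\leq\lambda_u$ by \eqref{eq:lambda}. Theorem C gives
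$\reg(X)=m_w\leq m_u\leq\reg(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $u\in F(p,\varrho)$ and $v\in F(p,\varrho')$ be arbitrary, and apply
Theorem~C. If $\varrho<\varrho'$, then
$\lambda_u\leq\varrho+2\leq\varrho'+1\leq\lambda_v$, so $m_u\leq m_v$. If
$\varrho<m_p-1$, then $\lambda_u\leq m_p$, so $m_u=m_p$. If $\varrho\geq m_p-1$,
then $\lambda_u\geq m_p$, so $m_u=\lambda_u\in\{\varrho+1,\varrho+2\}$. Taking
minima over $u$ and $v$ gives the three statements.
\end{proof}

The bounds of \cite[Theorem 7.4]{CLMR} also follow. Let $\bar\varrho_p$ be the
least $\varrho$ with $S(p,\varrho)\neq\emptyset$.

\begin{corollary}
Let $u\in F(p,\varrho)$, $k:=\deg p$ and
$M:=\max\{\varrho,\bar\varrho_{\Delta p},\dots,\bar\varrho_{\Delta^kp}\}$. Then
$M+1\leq m_u\leq M+2$.
\end{corollary}

\begin{proof}
For $1\leq i\leq k$, Theorem B(i) provides
$u_i\in F(\Delta^ip,\bar\varrho_{\Delta^ip})$ with $m_{u_i}=m_{\Delta^ip}$.
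Iterating Theorem C gives
$m_u=\max\{\lambda_u,\lambda_{u_1},\dots,\lambda_{u_k}\}$. Now use
\eqref{eq:lambda}.
\end{proof}

\appendix
\section{Formulas and examples}

Theorem C reduces the computation of $m_u$ to that of $m_p$. We give a direct
numerical test for the latter, which replaces the recursion on minimal functions
in \cite{CLMR}. A test in terms of other data can be read from \cite{Mu}.

For $a,d\geq1$, write $a=\sum_{i=j}^d\binom{k_i}{i}$ with
$k_d>\dots>k_j\geq j\geq1$, and put
$a_{\langle d\rangle}:=\sum_{i=j}^d\binom{k_i-1}{i}$. The $a$ smallest terms of
$S_d$ fall into blocks indexed by $i=j,\dots,d$, where the $i$-th block consists
of a fixed term of $R$ times all terms of degree $i$ in $x_0,\dots,x_{k_i-i}$
(see \cite[\S4.2]{BH}). Counting those not divisible by $x_0$, we get
$H_{R/V^\flat}(d)=a_{\langle d\rangle}$ for the lex-segment $V\subseteq S_d$ of
codimension $a$. So, by Lemmas \ref{lem:standard}(ii) and \ref{lem:flat}(ii), the
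Hilbert function $u$ of any scheme satisfies Green's inequality
\begin{equation}\label{eq:green}
\Delta u(d)\leq u(d)_{\langle d\rangle}.
\end{equation}

\begin{proposition}\label{prop:numerical}
Let $p$ be the Hilbert polynomial of a scheme, of degree $k$. Assume that it is
not that of a linear space, so that $m_p\geq2$.
\begin{enumerate}[(i)]
\item For $d\geq1$, we have $m_p\leq d+1$ if and only if
\[
\Delta^ip(d)>0\quad\text{and}\quad
\Delta^{i+1}p(d)\leq(\Delta^ip(d))_{\langle d\rangle}
\qquad\text{for } 0\leq i\leq k.
\]
\item Let $\varrho\geq m_p-1$ and $S(p,\varrho)\neq\emptyset$. Then
$m_p^\varrho=\varrho+1$ if and only if
$\Delta p(\varrho)<p(\varrho)_{\langle\varrho\rangle}$.
\item The space $\PP^N$ contains an $m$-regular scheme with Hilbert polynomial
$p$ if and only if $m\geq m_p$ and $p(m-1)\leq\binom{N+m-1}{N}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) It suffices to prove the following equivalence for the Hilbert polynomial of
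any scheme, and to apply it to $p,\Delta p,\dots,\Delta^kp$:
\[
m_p\leq d+1\iff m_{\Delta p}\leq d+1,\quad p(d)>0,\quad
\Delta p(d)\leq p(d)_{\langle d\rangle}.
\]
The forward implication follows from $m_{\Delta p}\leq m_p$, \eqref{eq:star},
\eqref{eq:deltastar} and \eqref{eq:green}. Conversely, take $n$ large and let
$V\subseteq S_d$ be the lex-segment of codimension $p(d)$. Proposition
\ref{prop:graft} applies in $R$ to the polynomial $\Delta p$ and the ideal
$V^\flat$, with $m=d+1$, and gives an ideal $B$. As in the proof of that
proposition, $BS$ defines a $(d+1)$-regular scheme, whose Hilbert function $u$
satisfies
\begin{equation}\label{eq:extremal}
u(t)=p(t)\ \text{ for } t\geq d,\qquad \Delta u(d)=p(d)_{\langle d\rangle}.
\end{equation}

(ii) Note that $\varrho\geq1$. By Theorem C, $m_p^\varrho=\varrho+1$ if and only
if some $u\in F(p,\varrho)$ has $u(\varrho-1)<p(\varrho-1)$, that is,
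$\Delta p(\varrho)<\Delta u(\varrho)$. By \eqref{eq:green}, this implies the
stated inequality. Conversely, if the inequality holds, then \eqref{eq:extremal}
with $d=\varrho$ provides such a function.

(iii) The conditions are necessary by \eqref{eq:star}. For the converse, take $n$
large and apply Proposition \ref{prop:graft} to $L:=(x_{N+1},\dots,x_n)$. As
$m\geq2$, the ideal $J$ contains $L$, so $J^{\sat}$ defines a subscheme of
$\PP^N$.
\end{proof}

\begin{example}
Let $p=2z^3-6z^2+29z-20$. At $d=6$ the values of
$p,\Delta p,\Delta^2p,\Delta^3p$ are $370,145,48,12$, and
\[
370_{\langle6\rangle}=154\geq145,\qquad 145_{\langle6\rangle}=50\geq48,\qquad
48_{\langle6\rangle}=12.
\]
At $d=5$ the test fails, because $\Delta^2p(5)=36$ and
$36_{\langle5\rangle}=11<12$. Hence $m_p=7$, as found in
\cite[Example A.2]{CLMR}.
\end{example}

\begin{example}
Let $p=12z-25$. Here $p(6)_{\langle6\rangle}=47_{\langle6\rangle}=11$ and
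$p(7)_{\langle7\rangle}=59_{\langle7\rangle}=12$, so $m_p=8$. The set $S(p,7)$
is non-empty \cite[Example 5.5]{CLMR}, and the strict inequality in Proposition
\ref{prop:numerical}(ii) fails at $\varrho=7$. Hence $m_p^7=9$, again in
agreement with \cite{CLMR}.
\end{example}

\end{document}
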